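# An elementary proof of localization for the one-dimensional Anderson model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove spectral and dynamical localization for the one-dimensional Anderson model with an arbitrary bounded nonconstant single-site distribution, and we show that eigenfunctions decay exactly at the Lyapunov rate. The proof does not use Furstenberg's theorem, large deviation theorems for matrix products, Wegner estimates, Green's functions or multiscale analysis. It rests on a deterministic observation: around each peak of a solution there is a long interval whose transfer matrix is small. Except for the exact rate, the proof does not require the potentials to be identically distributed.

## 1. Introduction

### The theorem

Let $(\omega_k)_{k\in\mathbb Z}$ be independent real random variables with
$$|\omega_k|\le K,\qquad \operatorname{Var}\omega_k\ge\sigma^2>0 .$$
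This covers every i.i.d. sequence whose law is compactly supported and is not a point mass. Consider the operator
$$(H\psi)(k)=\psi(k+1)+\psi(k-1)+\omega_k\psi(k)$$
on $\ell^2(\mathbb Z)$. A *generalized eigenfunction* is a nonzero polynomially bounded solution of $H\psi=E\psi$, and $E$ is then a *generalized eigenvalue*.

For a solution of $H\psi=E\psi$, put $\Psi_k=(\psi(k+1),\psi(k))^{\mathsf T}$, and let $r_k=|\Psi_k|$ be its Euclidean length. Then $\Psi_b=T_{a,b}\Psi_a$ for $a\le b$, where
$$T_{a,b}=T_{a,b}(E)=A_bA_{b-1}\cdots A_{a+1},\qquad A_k=\begin{pmatrix}E-\omega_k&-1\\1&0\end{pmatrix},$$
and $T_{a,a}$ is the identity. The matrix norm $\|\cdot\|$ is always the Hilbert–Schmidt norm. In the i.i.d. case the Lyapunov exponent
$$\gamma(E)=\lim_{m\to\infty}\frac1m\,\mathbb E\log\|T_{0,m}(E)\|$$
exists by subadditivity.

**Theorem.** There are $c,C>0$, depending only on $K$ and $\sigma$, such that the following hold.

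**(a) Spectral localization.** Almost surely, every generalized eigenfunction satisfies $|\psi(x)|\le C_\psi e^{-c|x|}$ for some $C_\psi<\infty$, and $H$ has an orthonormal basis $(\varphi_j)$ of exponentially decaying eigenfunctions.

**(b) Dynamical localization.** For all $x,y\in\mathbb Z$,
$$\mathbb E\sum_j|\varphi_j(x)\varphi_j(y)|\le Ce^{-c|x-y|}.$$
Almost surely there is $Z<\infty$ such that, for all $x,y,j$,
$$\sup_{t\in\mathbb R}|\langle\delta_x,e^{-itH}\delta_y\rangle|\le Z(1+|y|)^2e^{-c|x-y|/2},\qquad
|\varphi_j(x)|\le \sqrt Z\,(1+|y_j|)\,e^{-c|x-y_j|/4},$$
where $y_j$ is a point at which $|\varphi_j|$ is maximal.

**(c) Exact rate.** If the $\omega_k$ are identically distributed, then almost surely every generalized eigenfunction, with its energy $E$, satisfies
$$\lim_{|x|\to\infty}\frac{\log r_x}{|x|}=-\gamma(E),\qquad
\lim_{N\to\infty}\frac{\log\|T_{0,N}(E)\|}{N}=\gamma(E).$$

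For i.i.d. potentials, (a) is the main theorem of Jitomirskaya and Zhu [JZ, Theorem 2.1]. Part (b) contains the dynamical localization and the semi-uniform localization of eigenfunctions of [JZ, §6]. Part (c) contains [JZ, Theorem 4.2] and the decay rate stated there. The auxiliary Green's function and uniform Craig–Simon estimates of [JZ] are neither used nor reproved here.

### Previous proofs

Localization for arbitrary single-site laws was first proved by Carmona, Klein and Martinelli [CKM], using the theorems of Furstenberg and Le Page together with multiscale analysis. Shubin, Vakilian and Wolff [SVW] obtained the input for multiscale analysis by harmonic analysis instead. Proofs without multiscale analysis were given by Bucaj et al. [B+], Gorodetski and Kleptsyn [GK1], and Jitomirskaya and Zhu [JZ].

The simplest earlier argument I know is that of Macera and Sodin [MS], which also covers strips and unbounded potentials. It starts from positivity of the Lyapunov exponent and a large deviation theorem uniform in the energy. From these it derives a Wegner-type estimate and Green's function decay at fixed energy. It then excludes double resonances by a short argument with endpoints of intervals, and iterates the Green's function bound.

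The bound in expectation in (b) is due, for i.i.d. potentials, to Ge and Zhao [GZ]. Macera [M] deduced it from [MS]. Spectral and dynamical localization for potentials that are not identically distributed are due to Gorodetski and Kleptsyn [GK2].

### What is new

The contribution is the proof. The single-scale proofs above all show or quote that transfer matrices grow at a *precise* rate with high probability. We need only a crude lower bound on their norms, with any positive exponent.

The reason is Lemma 2, the main new step. The transfer matrix across a fixed box around a peak of a solution can be large, because the solution may fall at different rates on the two sides. We therefore let the solution choose the interval, cutting at the same *height* on both sides. Across that interval the transfer matrix is small.

The crude lower bound has a short direct proof (Lemma 3), so no theory of random matrix products is needed. The method of that lemma, averaging unitary operators, goes back to Furstenberg [F] and is used in [SVW] and [G]. Lemma 4 is the endpoint argument of [MS], and it is the only step of their proof that we keep. Lemma 1 is a form of the classical reduction of order.

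Besides basic measure theory and Hilbert space theory, we quote two textbook facts.

* **Schnol's theorem** [Ki, §7.1]. For a bounded real potential, generalized eigenvalues belong to the spectrum of $H$, and every spectral measure of $H$ is carried by the set of generalized eigenvalues.
* **Hoeffding's inequality** [H], used only for (c). The average of $q$ independent random variables with values in $[0,L]$ differs from its mean by at least $s$ with probability at most $2e^{-2qs^2/L^2}$.

### Conventions

Set
$$\Sigma=[-K-2,K+2],\quad M=2K+3,\quad \beta=\frac{\sigma^2}{512(1+K)^2},\quad \varepsilon=\frac\beta5,\quad \kappa=\frac{\varepsilon}{\log M}.$$
Note that $\beta<1/512$ and $\kappa<1$. The spectrum of $H$ lies in $\Sigma$. From now on, a *solution* means a nonzero real solution of $H\psi=E\psi$ with $E\in\Sigma$.

The norm $\|\cdot\|$ is submultiplicative and rotation invariant, and $\|T^{-1}\|=\|T\|\ge1$ for $T\in SL_2(\mathbb R)$. For $E\in\Sigma$ we have $\|A_k\|\le M$. Hence every solution satisfies $r_k>0$ and
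$$M^{-1}\le r_k/r_{k-1}\le M. \tag{1}$$

The proof uses two notions.

* An interval of integers $(a,b]$ is **slow at $E$** if $\|T_{a,b}(E)\|\le e^{\beta(b-a)}$. This depends only on $E$ and on the potential in $(a,b]$.
* For an integer $n\ge1$, a site $x$ is an **$n$-peak** of a solution if $r_k\le e^{\varepsilon n}r_x$ whenever $|k-x|\le n$.

## 2. A peak lies in a long slow interval

This section is deterministic.

**Lemma 1.** For every solution and all $a<b$,
$$\|T_{a,b}\|\le 2M(b-a)\,\frac{r_ar_b}{\min_{a\le k\le b}r_k^2}.$$

*Proof.* Let $O_k$ be the rotation matrix with first column $\Psi_k/r_k$. Since $A_k\Psi_{k-1}=\Psi_k$ and $\det A_k=1$,
$$O_k^{-1}A_kO_{k-1}=\begin{pmatrix}r_k/r_{k-1}&s_k\\0&r_{k-1}/r_k\end{pmatrix},\qquad |s_k|\le M .$$
Multiplying these matrices gives
$$O_b^{-1}T_{a,b}O_a=r_ar_b\begin{pmatrix}r_a^{-2}&\displaystyle\sum_{k=a+1}^b\frac{s_k}{r_{k-1}r_k}\\0&r_b^{-2}\end{pmatrix}.$$
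Bound the norm by the sum of the absolute values of the entries, and use $2+M(b-a)\le2M(b-a)$. ∎

Fix $n_0\ge1$ such that $2M^3\ell\le e^{\varepsilon\ell}$ for all $\ell\ge\kappa n_0$.

**Lemma 2.** Let $n\ge n_0$, and let $x$ be an $n$-peak of a solution with energy $E$. Then some interval $(a,b]$ with
$$x-n\le a<x<b\le x+n,\qquad b-a\ge\kappa n$$
is slow at $E$.

*Proof.* Normalize $r_x=1$ and put $h=e^{-\varepsilon n}$. Let $b$ be the first site in $(x,x+n]$ with $r_b\le h$, or $b=x+n$ if there is none. Define $a\in[x-n,x)$ in the same way, moving to the left from $x$. Put $\ell=b-a$.

We have $r_k>h$ for $a<k<b$. By (1), $r_k\ge h/M$ for $a\le k\le b$.

If $r_b\le h$, then (1) gives $b-x\ge\kappa n$. Otherwise $b-x=n$, and the peak condition gives $r_b\le e^{\varepsilon n}=e^{2\varepsilon n}h\le e^{2\varepsilon\ell}h$. In both cases
$$\ell\ge\kappa n,\qquad r_b\le e^{2\varepsilon\ell}h .$$
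Likewise $r_a\le e^{2\varepsilon\ell}h$. Lemma 1 now gives
$$\|T_{a,b}\|\le 2M^3\ell\,e^{4\varepsilon\ell}\le e^{5\varepsilon\ell}=e^{\beta\ell}.\qquad∎$$

## 3. Two slow intervals are unlikely

**Lemma 3.** For every $E\in\mathbb R$ and every interval $(a,b]$ of length $\ell$,
$$\mathbb E\,\|T_{a,b}(E)\|^{-1}\le2e^{-2\beta\ell}.$$
Consequently, by Markov's inequality,
$$\mathbb P\big((a,b]\text{ is slow at }E\big)\le2e^{-\beta\ell}. \tag{2}$$

*Proof.* On the real space $L^2(\mathbb R)$ define
$$(Q_kf)(t)=\mathbb E f(t+E-\omega_k),\qquad (Jf)(t)=|t|^{-1}f(-1/t).$$
Each $Q_k$ is an average of translations, so it is a contraction. A change of variables shows that $J$ is an isometry and that
$$\int_{-1}^1f^2+\int_{-1}^1(Jf)^2=\|f\|_2^2. \tag{3}$$

*Step 1. If $\|f\|_2=1$ and $\int_{-1}^1f^2\ge\frac12$, then $\|Q_kf\|_2\le e^{-4\beta}$ and $\|Q_k^*f\|_2\le e^{-4\beta}$.*

Write $f_s(t)=f(t+s)$, and let $0<s\le2K$. We can cover $[-1,1]$ by $\lceil2/s\rceil\le2(1+K)/s$ intervals of length $s$. One of them, say $[u,u+s]$, therefore satisfies
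$$\frac{s}{4(1+K)}\le\int_u^{u+s}f^2=\int_u^\infty(f^2-f_s^2)\le2\|f-f_s\|_2 .$$
Since $\|f-f_{-s}\|_2=\|f-f_s\|_2$, we get $\|f-f_s\|_2\ge|s|/(8(1+K))$ whenever $|s|\le2K$.

Let $\omega_k'$ be an independent copy of $\omega_k$. Then $\mathbb E(\omega_k-\omega_k')^2\ge2\sigma^2$, so
$$\|Q_kf\|_2^2=\mathbb E\langle f,f_{\omega_k-\omega_k'}\rangle
=1-\tfrac12\,\mathbb E\|f-f_{\omega_k-\omega_k'}\|_2^2
\le1-\frac{\sigma^2}{64(1+K)^2}\le e^{-8\beta}.$$
The same computation applies to $(Q_k^*f)(t)=\mathbb Ef(t-E+\omega_k)$.

*Step 2. The operator $Q_kJQ_{k+1}$ has operator norm at most $e^{-4\beta}$.*

Let $\|g\|_2=1$, and write $Q_{k+1}g=\lambda f$ with $\lambda\ge0$ and $\|f\|_2=1$. Then $\lambda=\langle g,Q_{k+1}^*f\rangle\le\|Q_{k+1}^*f\|_2$, so
$$\|Q_kJQ_{k+1}g\|_2\le\|Q_{k+1}^*f\|_2\,\|Q_kJf\|_2 .$$
Both factors are at most $1$. By (3), Step 1 applies to $f$ or to $Jf$, so one factor is at most $e^{-4\beta}$.

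*Step 3.* For $a\le k\le b$ put
$$g_k(t)=\mathbb E\,\big|T_{k,b}\,(t,1)^{\mathsf T}\big|^{-1}.$$
In particular $g_b(t)=(1+t^2)^{-1/2}$, which lies in $L^2(\mathbb R)$. For $t\neq0$,
$$A_k(t,1)^{\mathsf T}=t\,(E-\omega_k-1/t,\;1)^{\mathsf T}.$$
Since $T_{k-1,b}=T_{k,b}A_k$ and $\omega_k$ is independent of $T_{k,b}$, this gives $g_{k-1}=JQ_kg_k$. Thus $g_a=JQ_{a+1}JQ_{a+2}\cdots JQ_b\,g_b$. Grouping the factors in pairs and using Step 2,
$$\|g_a\|_2\le e^{-4\beta\lfloor\ell/2\rfloor}\|g_b\|_2\le2e^{-2\beta\ell}\|g_b\|_2 .$$
On the other hand, $g_a(t)\ge\big(\mathbb E\|T_{a,b}\|^{-1}\big)\,g_b(t)$ for every $t$. The lemma follows. ∎

The next two statements concern all energies at once. By compactness, their events are closed subsets of $[-K,K]^{\mathbb Z}$, so they are measurable.

**Lemma 4.** Let $I,I'$ be disjoint intervals of lengths $\ell,\ell'\ge1$. Then
$$\mathbb P\big(\exists E\in\mathbb R:\ I\text{ and }I'\text{ are both slow at }E\big)\le4\ell e^{-\beta\ell'}+4\ell'e^{-\beta\ell}.$$

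*Proof.* The interval $I=(a,b]$ is slow at $E$ exactly when $p(E)\le0$, where
$$p(E)=\|T_{a,b}(E)\|^2-e^{2\beta\ell}.$$
This is a monic polynomial of degree $2\ell$, because the upper left entry of $T_{a,b}$ is monic of degree $\ell$ and the other entries have lower degree. Let $q$ be the corresponding polynomial for $I'$.

If the compact set $\{p\le0\}\cap\{q\le0\}$ is nonempty, its smallest point is a root of $p$ or of $q$. So either $I'$ is slow at a real root of $p$, or $I$ is slow at a real root of $q$.

Condition on the potential in $I$. This fixes the at most $2\ell$ real roots of $p$ and does not change the law of the potential in $I'$. By (2), the first alternative has probability at most $2\ell\cdot2e^{-\beta\ell'}$. The second is symmetric. ∎

Let $B_n(x,y)$ be the event that some solution, at some energy, has $n$-peaks at both $x$ and $y$.

**Proposition 5.** If $n\ge n_0$ and $|x-y|\ge2n$, then
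$$\mathbb P\big(B_n(x,y)\big)\le16n^5e^{-\beta\kappa n}.$$

*Proof.* On $B_n(x,y)$, Lemma 2 gives intervals $I\subset(x-n,x+n]$ and $I'\subset(y-n,y+n]$ that are slow at the same energy. They are disjoint, and their lengths lie in $[\kappa n,2n]$. There are at most $n^2$ possibilities for each. Apply Lemma 4 to each of the at most $n^4$ pairs and sum. ∎

## 4. Localization

### Proof of (a)

Consider the events $B_n(0,x)$ with $|x|^{1/4}\le n\le|x|/2$. For each $n$ there are at most $2n^4$ such $x$. By Proposition 5 and the Borel–Cantelli lemma, almost surely only finitely many of these events occur. Fix such a realization.

Let $\psi$ be a generalized eigenfunction. Its energy lies in $\Sigma$. By taking real and imaginary parts we may assume that $\psi$ is real. Since $r_0>0$ and $r_k$ is polynomially bounded, $0$ is an $n$-peak of $\psi$ for all large $n$. Therefore:

$$\text{if }|x|\text{ is large and }|x|^{1/4}\le n\le|x|/2,\text{ then }x\text{ is not an }n\text{-peak of }\psi. \tag{4}$$

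Taking $n=\lfloor|x|/2\rfloor$ gives
$$r_x<e^{-\varepsilon n}\max_{|k-x|\le n}r_k .$$
The maximum is bounded by a polynomial in $|x|$. Hence $r_x\le C_\psi e^{-\varepsilon|x|/3}$ for all $x$.

In particular, every generalized eigenvalue is an eigenvalue, so there are only countably many of them. By Schnol's theorem they carry all spectral measures. Thus $H$ has an orthonormal basis of eigenfunctions, and these decay as stated. ∎

### Proof of (b)

The Wronskian of two $\ell^2$ solutions at the same energy is constant and tends to zero. So the eigenvalues are simple, and we may take the $\varphi_j$ real. Put
$$S(x,y)=\sum_j|\varphi_j(x)\varphi_j(y)|.$$
This is the total variation of the spectral measure of the pair $\delta_x,\delta_y$. It is measurable, being the supremum of $|\langle\delta_x,p(H)\delta_y\rangle|$ over polynomials $p$ with rational coefficients and $|p|\le1$ on $\Sigma$.

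Let $r^{(j)}_k$ denote $r_k$ for the solution $\varphi_j$. By Cauchy–Schwarz and Parseval's identity,
$$S(x,y)\le1,\qquad \sum_jr_k^{(j)}r_l^{(j)}\le2\quad\text{for all }k,l.$$

Let $n=\lfloor|x-y|/2\rfloor$, and suppose $n\ge n_0$. Outside $B_n(x,y)$, each $\varphi_j$ fails to have an $n$-peak at one of $x,y$. Hence
$$|\varphi_j(x)\varphi_j(y)|\le r_x^{(j)}r_y^{(j)}\le e^{-\varepsilon n}\sum_{|k-x|\le n}\ \sum_{|l-y|\le n}r_k^{(j)}r_l^{(j)} .$$
Summing over $j$, and using $S\le1$ on $B_n(x,y)$, we obtain
$$\mathbb E\,S(x,y)\le2(2n+1)^2e^{-\varepsilon n}+16n^5e^{-\beta\kappa n}.$$
For $n<n_0$ use $S\le1$. This proves $\mathbb E\,S(x,y)\le Ce^{-c|x-y|}$ for suitable $C$ and $0<c\le\varepsilon/3$.

The almost sure bounds follow in the standard way. The random variable
$$Z=\sum_{x,y}(1+|y|)^{-2}e^{c|x-y|/2}S(x,y)$$
has finite mean, so it is almost surely finite, and $S(x,y)\le Z(1+|y|)^2e^{-c|x-y|/2}$. It remains to note that
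$$|\langle\delta_x,e^{-itH}\delta_y\rangle|\le S(x,y),\qquad |\varphi_j(x)|^2\le|\varphi_j(x)\varphi_j(y_j)|\le S(x,y_j).\qquad∎$$

## 5. The exact rate

We now prove (c), so the $\omega_k$ are i.i.d. The idea is that a decaying solution without peaks is almost monotone. By Lemma 1, it must then decay across each block as fast as the transfer matrix allows.

*Step 1. A law of large numbers for all energies.* Split $(0,m^3]$ into $m^2$ blocks of length $m$, and put
$$Y_m(E)=\frac1{m^2}\sum_{j=1}^{m^2}\frac1m\log\|T_{(j-1)m,\,jm}(E)\| .$$
For fixed $E\in\Sigma$, this is an average of $m^2$ independent variables with values in $[0,\log M]$. Hoeffding's inequality gives
$$\mathbb P\big(|Y_m(E)-\mathbb EY_m(E)|\ge m^{-1/4}\big)\le2\exp\big(-2m^{3/2}/(\log M)^2\big).$$
Take a grid in $\Sigma$ with mesh at most $M^{-2m}$ and $O(M^{2m})$ points. After a union bound over the grid, these probabilities are still summable in $m$.

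On $\Sigma$, each block matrix satisfies $\|T\|\ge1$ and $\|dT/dE\|\le mM^{m-1}$. So $Y_m$ and $\mathbb EY_m$ are $M^m$-Lipschitz there. By the Borel–Cantelli lemma, $\sup_\Sigma|Y_m-\mathbb EY_m|\to0$ almost surely. Since $\mathbb EY_m(E)\to\gamma(E)$ by the definition of $\gamma$, almost surely
$$Y_m(E)\to\gamma(E)\qquad\text{for every }E\in\Sigma. \tag{5}$$

Fix a realization as in the proof of (a) for which (5) also holds. Let $\psi$ be a generalized eigenfunction with energy $E$. By (a) and the simplicity of eigenvalues, we may take $\psi$ real.

*Step 2. Almost monotonicity.* Let $y$ be large, and let $x$ maximize $r$ on $[y,\infty)$. The maximum exists by (a). Put $n=\lceil x^{1/4}\rceil$. If $x-n\ge y$, then $x$ is an $n$-peak, contrary to (4).

Hence $x-y\le n-1<x^{1/4}\le x/2$. It follows that $x\le2y$ and $x-y\le2y^{1/4}$, so (1) gives $r_x\le M^{2y^{1/4}}r_y$. Allowing a constant $C'_\psi$ for the finitely many small $y$, we get
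$$r_z\le C'_\psi M^{2y^{1/4}}r_y\qquad\text{for all }0\le y\le z. \tag{6}$$

*Step 3. Telescoping.* Let $N=m^3$ and $D=C'_\psi M^{2m^{3/4}}$. For each block $(a,b]$ of Step 1, (6) gives $\min_{a\le k\le b}r_k\ge r_b/D$. By Lemma 1,
$$\|T_{a,b}\|\le2MmD^2\,\frac{r_a}{r_b}.$$
Multiply over the blocks, and use $r_0\le\|T_{0,N}^{-1}\|\,r_N=\|T_{0,N}\|\,r_N$. This gives
$$\frac{r_0}{r_N}\le\|T_{0,N}(E)\|\le e^{NY_m(E)}\le(2MmD^2)^{m^2}\,\frac{r_0}{r_N}.$$
The logarithm of the last prefactor is $O(m^{11/4})=o(N)$. By (5), both $N^{-1}\log(r_0/r_N)$ and $N^{-1}\log\|T_{0,N}(E)\|$ tend to $\gamma(E)$ along the cubes $N=m^3$.

Consecutive cubes differ by $o(N)$, and each of the two logarithms changes by at most $\log M$ when $N$ increases by $1$. So both limits hold along all positive integers.

Finally, the reflection $\omega_k\mapsto\omega_{1-k}$, $\psi(k)\mapsto\psi(1-k)$ preserves the law of the potential and replaces $r_k$ by $r_{-k}$. This gives the limit as $x\to-\infty$ and completes the proof of the theorem. ∎
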